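\documentclass[10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
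\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\RF}{RF}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\lcm}{lcm}

\title{Sharp Asymptotics for Residual Finiteness Growth\\ in Virtually Abelian and Virtually Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The residual finiteness growth $\RF_{G,S}(r)$ measures how large the finite quotients of a group $G$ must be to detect each non-trivial element of length at most $r$ in the generators $S$. Der\'e and Matthys determined it up to multiplicative constants for virtually abelian groups, and with Vandeputte they did the same for virtually nilpotent groups.

We remove these constants for all virtually abelian groups. An explicit formula gives the exact value of $\RF_{G,S}(r)$ outside a set of $r$ of logarithmic density zero. It implies $\RF_{G,S}(r)\sim c_G\log^k r$ for an integer $c_G$ that can be read from a character table. For every virtually nilpotent group we give explicit upper and lower leading constants, and we prove that they agree under a multiplicity-one condition on the centre. Unlike the exponent, the leading constant is not a profinite invariant of nilpotent groups. We do not settle whether a leading constant always exists. For one group of Hirsch length $8$, we show that this is equivalent to a Diophantine problem about $a^3-2b^3$.
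\end{abstract}

\section{Introduction}

A group is residually finite when each of its non-trivial elements survives in some finite quotient. Bou-Rabee \cite{Bou} proposed to measure how large these quotients have to be. Let $S$ be a finite generating set of such a group $G$, with word norm $\norm{\cdot}_S$. For $g\neq 1$, let $D_G(g)$ be the least index of a normal subgroup that does not contain $g$. The \emph{residual finiteness growth} is the function
$$\RF_{G,S}(r)=\max\{D_G(g)\mid 0<\norm{g}_S\leq r\}.$$

Among finitely generated linear groups, this function is bounded by a power of $\log r$ precisely for the virtually nilpotent ones \cite{BM}. Der\'e and Matthys \cite{DM} found the correct power for virtually abelian groups. If $K$ is a free abelian normal subgroup of finite index and $\varphi$ is the representation of $H=G/K$ on $K$, then $\RF_{G,S}(r)\asymp\log^k r$, where $k$ is the largest degree of a complex irreducible constituent of $\varphi$. Here $\asymp$ means that the ratio stays between two positive constants. After further bounds in \cite{Pen,DM2,DM3}, Der\'e, Matthys and Vandeputte \cite{DMV} proved that $\RF_{G,S}(r)\asymp\log^\delta r$ for every finitely generated virtually nilpotent group. Their integer $\delta$ is determined by the complex Mal'cev completion with its finite group action, and it is a profinite invariant.

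These results leave a multiplicative constant undetermined. A change of generators only rescales $r$ by a bounded factor, however, and $\log(Cr)\sim\log r$. The answer to the following question therefore depends on the group alone.

\begin{ques}\label{Q1}
Let $G$ be an infinite, finitely generated, virtually nilpotent group. Does $\RF_{G,S}(r)/\log^\delta r$ converge, and to what value?
\end{ques}

For $G=\Z$, convergence to $1$ is the prime number theorem. We answer the question for all virtually abelian groups. For an irreducible character $\chi$ of $H$, let $\Q(\chi)$ be its field of values, and put
$$h_\chi=[H:\ker\chi],\qquad n_\chi=[\Q(\chi):\Q].$$

\begin{thm}\label{thm_asymp}
Let $G$ be an infinite, finitely generated, virtually abelian group, with $\varphi$ and $k$ as above. Let $c_G$ be the maximum of $h_\chi n_\chi^k$ over the irreducible constituents $\chi$ of $\varphi$ of degree $k$. There exists $a>0$ such that for every finite generating set $S$,
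$$\RF_{G,S}(r)=c_G\log^k r\cdot\Bigl(1+O\bigl(e^{-a\sqrt{\log\log r}}\bigr)\Bigr).$$
\end{thm}

This follows from a formula for the function itself. The simple factor of $\Q[H]$ belonging to $\chi$ is a central simple algebra over $\Q(\chi)$. Write $m_\fp=m_\fp(\chi)$ for its local Schur index at a prime ideal $\fp$ of $\Q(\chi)$, and $\Nm\fp$ for the norm of $\fp$. Define
\begin{align*}
\Psi_\chi(x)&=\sum_{\fp}\#\bigl\{j\geq 1\bigm| h_\chi(\Nm\fp)^{j\,m_\fp\,\chi(1)}\leq x\bigr\}\cdot\log\Nm\fp,\\
R_G(r)&=\min\bigl\{x\in\N\bigm|\Psi_\chi(x)>n_\chi\log r\text{ for every irreducible constituent $\chi$ of $\varphi$}\bigr\}.
\end{align*}
We say that a statement holds for \emph{almost all} $r\in\N$ if the sum of $1/r$ over the exceptions $r\leq T$ is $o(\log T)$.

\begin{thm}\label{thm_exact}
Let $G$ be an infinite virtually abelian group with finite generating set $S$. There exists $C\geq1$ such that
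$$R_G(r/C)\leq \RF_{G,S}(r)\leq R_G(Cr)\qquad\text{for all }r\geq1.$$
Moreover, $\RF_{G,S}(r)=R_G(r)$ for almost all $r$.
\end{thm}

No formula independent of $S$ can dispense with $C$, since replacing $S$ by the ball of radius $n$ replaces $r$ by $nr$.

Now let $G$ be virtually nilpotent, with a torsion-free nilpotent normal subgroup $N$ of finite index. The group $H=G/N$ acts on the Lie algebra $\fn$ of $N$ over $\Qb$. In Definition \ref{df_kappa} we obtain two positive numbers $\kappa_-$ and $\kappa_+$ from the Galois action on the varieties of $H$-invariant ideals of $\fn$. Call $G$ \emph{multiplicity-free} if there is a connected algebraic group $\mathbf{C}$ of automorphisms of $\fn$, commuting with $H$, such that the centre of $\fn$ is a direct sum of pairwise non-isomorphic simple $\mathbf{C}\times H$-modules. Examples are the virtually abelian groups, the groups for which $N$ has cyclic centre, the free two-step nilpotent groups, and the unitriangular groups over rings of integers.

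\begin{thm}\label{thm_nil}
Let $G$ be an infinite virtually nilpotent group with finite generating set $S$. Then
$$\kappa_-^{\delta}\leq\liminf_{r\to\infty}\frac{\RF_{G,S}(r)}{\log^\delta r}\leq\limsup_{r\to\infty}\frac{\RF_{G,S}(r)}{\log^\delta r}\leq\kappa_+^{\delta}.$$
In addition:
\begin{enumerate}
\item If $G$ is multiplicity-free, then $\kappa_-=\kappa_+$, so $\RF_{G,S}(r)\sim(\kappa_-\log r)^\delta$.
\item If the centre of $N$ has rank at most two, then the first inequality is an equality.
\item If $S'$ is another finite generating set, then $\RF_{G,S}(r)=\RF_{G,S'}(r)$ for almost all $r$.
\end{enumerate}
\end{thm}

We give several applications. A square-root saving in the error term of Theorem \ref{thm_asymp} is equivalent to the Riemann hypothesis for Dirichlet $L$-functions. For every torsion-free nilpotent group, the limit in Question \ref{Q1} exists after extending scalars to a large enough number field. There are two nilpotent groups with isomorphic profinite completions whose growth functions are asymptotic to $64\log^3r$ and $512\log^3r$.

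We do not answer Question \ref{Q1} for all virtually nilpotent groups. Proposition \ref{prop_cubic} exhibits a two-step nilpotent group with $\kappa_-<\kappa_+$. For this group, convergence is equivalent to a statement about the smallest pair $(a,b)$ for which $a^3-2b^3$ is divisible by all primes $p\equiv2\pmod 3$ up to a given bound.

Several ingredients come from earlier work. The passage to $H$-invariant subgroups is from \cite{DM}; here we also keep track of the exact contribution of $H$. The use of the Lefschetz and Ax--Kochen principles in this subject is from \cite{DMV}, and Lemma \ref{lem_transfer} is a version of that idea. Intersections of all normal subgroups of bounded index were studied in \cite{BBKM}. Counting components with the Lang--Weil and Chebotarev theorems is familiar from subgroup growth \cite{dSG}, and $\kappa_-$ is modelled on the slopes of multi-filtered spaces in \cite{FW}.

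Section \ref{sec_rf} collects general facts about residual finiteness growth. Section \ref{sec_ab} proves Theorems \ref{thm_asymp} and \ref{thm_exact}. Section \ref{sec_nil} reduces the virtually nilpotent case to a shortest vector problem. Sections \ref{sec_upper} and \ref{sec_lower} establish the upper and lower bounds, and the proof of Theorem \ref{thm_nil} closes Section \ref{sec_lower}. Applications and open questions follow in Sections \ref{sec_app} and \ref{sec_open}.

\section{Residual finiteness growth}\label{sec_rf}

From now on $G$ is infinite, virtually nilpotent and generated by the finite set $S$. We fix a torsion-free nilpotent normal subgroup $N$ of finite index and put $H=G/N$. Implied constants may depend on these data.

\begin{df}
For $x\geq1$, let $G(x)$ be the intersection of the normal subgroups of $G$ of index at most $x$, and let $s(x)=\min\{\norm{g}_S\mid 1\neq g\in G(x)\}$.
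\end{df}

The functions $s$ and $\RF_{G,S}$ are inverse to each other, in the sense that
\begin{equation}\label{eq_inverse}
\RF_{G,S}(r)\leq x\iff r<s(x).
\end{equation}
Consequently, for every $\delta>0$,
\begin{equation}\label{eq_limits}
\liminf_{r\to\infty}\frac{\RF_{G,S}(r)^{1/\delta}}{\log r}=\Bigl(\limsup_{y\to\infty}\frac{\log s(y^\delta)}{y}\Bigr)^{-1},
\end{equation}
and the same holds with $\liminf$ and $\limsup$ interchanged. We will compute $G(x)$ one prime at a time.

\begin{df}
A subgroup $M\leq N$ is \emph{$p$-primary} if it is normal in $G$ and $[N:M]$ is a power of the prime $p$. Its \emph{cost} is
$$\cost(M)=\min\{[G:M']\mid M'\lhd G,\ M'\cap N=M\}.$$
\end{df}

\begin{lemma}\label{lem_cost}
\begin{enumerate}
\item If $1\neq g\in N$, then $D_G(g)$ is the least cost of a primary subgroup not containing $g$. For $x\geq|H|$, the group $G(x)$ is the intersection of the primary subgroups of cost at most $x$.
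\item Every $p$-primary subgroup $M$ has $\cost(M)=w\,[N:M]$ for a divisor $w$ of $|H|$. If $p\nmid|H|$, then $G/M\cong (N/M)\rtimes H$, and $w$ is the order of the image of $H$ in $\Aut(N/M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M'\lhd G$ have index $D_G(g)$ and not contain $g$. The nilpotent group $NM'/M'$ is the product of its Sylow subgroups, and each of them is normal in $G/M'$. The element $g$ has a non-trivial component in one of them and survives when the others are factored out. By minimality, $M'\cap N$ is primary. This proves the first claim. The second follows because $G(x)\leq N$ for $x\geq|H|$.

The equality $[G:M']=[G:NM']\,[N:M'\cap N]$ shows that $w$ divides $|H|$. Suppose that $p\nmid|H|$ and put $P=N/M$. Then $G/M\cong P\rtimes H$ by the Schur--Zassenhaus theorem. The kernel $H_0$ of $H\to\Aut(P)$ is normal in $G/M$ and meets $P$ trivially. It is also the kernel of $H\to\Out(P)$, since the inner automorphisms form a $p$-group. Any normal subgroup meeting $P$ trivially centralizes $P$, so it projects injectively into $H_0$. Hence $w=[H:H_0]$.
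\end{proof}

\begin{lemma}\label{lem_almost}
Let $f$ be a non-decreasing function that takes $o(\log T)$ values on $[1,T]$. If $f(r/C)\leq f'(r)\leq f(Cr)$ for some $C\geq1$ and all large $r$, then $f'(r)=f(r)$ for almost all $r$.
\end{lemma}

\begin{proof}
A large exception $r$ lies within a factor $C$ of a jump of $f$. The sum of $1/r$ over the integers within a factor $C$ of a given point is bounded, and there are $o(\log T)$ jumps up to $CT$.
\end{proof}

\section{Residual finiteness growth of virtually abelian groups}\label{sec_ab}

In this section $N=K$ is free abelian and written additively. A subscript $p$ denotes the tensor product with $\Z_p$. The character $\chi$ runs over the irreducible constituents of $\varphi$, one from each Galois orbit. This does not affect $c_G$ or $R_G$. Let $\cO_\chi$ be the ring of integers of $\Q(\chi)$.

We use the following facts about maximal orders, see \cite[\S\S 10--14, 17, 18, 41]{Rei}. There is a maximal order $\fM$ of $\Q[H]$ with $|H|\fM\subset\Z[H]\subset\fM$. It is a product of maximal orders of the simple factors. The completion at $\fp$ of the factor belonging to $\chi$ is a matrix ring $M_{\chi(1)/m_\fp}(\Delta)$, where $\Delta$ is the maximal order of a division algebra of index $m_\fp$. A uniformizer $\Pi$ of $\Delta$ satisfies
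$$\Pi^{m_\fp}\Delta=\fp\Delta,\qquad|\Delta/\Pi\Delta|=(\Nm\fp)^{m_\fp}.$$
Every lattice over this matrix ring is a direct sum of copies of $\Delta^{\chi(1)/m_\fp}$. Finally, $m_\fp=1$ if $\fp$ does not divide $|H|$.

Put $L=\fM K\subset K\otimes\Q$, so that $|H|L\subset K\subset L$. Then $L=\bigoplus_\chi L_\chi$ with non-zero $\cO_\chi$-lattices $L_\chi$, and $L_p=\bigoplus_\chi\bigoplus_{\fp\mid p}L_{\chi,\fp}$.

\begin{lemma}\label{lem_local}
An $\fM_p$-submodule of $L_{\chi,\fp}$ of colength $j$ has index $(\Nm\fp)^{j\chi(1)}$. The intersection of all submodules of colength at most $j$ is $\Pi^jL_{\chi,\fp}$.
\end{lemma}

\begin{proof}
The only simple module is $(\Delta/\Pi\Delta)^{\chi(1)/m_\fp}$, which has $(\Nm\fp)^{\chi(1)}$ elements. A module of length at most $j$ is killed by $\Pi^j$. Conversely, $L_{\chi,\fp}/\Pi^jL_{\chi,\fp}$ is a direct sum of copies of $(\Delta/\Pi^j\Delta)^{\chi(1)/m_\fp}$, which has length $j$.
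\end{proof}

Let $\fa_\chi(x)$ be the ideal of $\cO_\chi$ in which $\fp$ has exponent $\#\{j\geq1\mid h_\chi(\Nm\fp)^{jm_\fp\chi(1)}\leq x\}$. Thus $\log\Nm\fa_\chi(x)=\Psi_\chi(x)$. Put $L(x)=\bigoplus_\chi\fa_\chi(x)L_\chi$.

\begin{prop}\label{prop_comm}
There is an integer $b\geq1$ such that $bL(x)\subset G(x)$ and $bG(x)\subset L(x)$ for all $x\geq|H|$.
\end{prop}

\begin{proof}
The $p$-primary subgroups correspond to the open $H$-submodules of $K_p$. By Lemma \ref{lem_cost}, $G(x)_p$ is the intersection of those of cost at most $x$.

First let $p\nmid|H|$, so that $K_p=L_p$ and $\Z_p[H]=\fM_p$. A proper open submodule is an intersection of submodules $M$, of no greater cost, for which $L_p/M$ is a non-zero quotient of a single $L_{\chi,\fp}$. The group $\ker\chi$ acts trivially on such a quotient. Conversely, an element of $H$ acting trivially on it acts trivially on the simple module. Its image in $\GL(\chi(1),\cO_{\chi,\fp})$ is then congruent to $1$ modulo $\fp$. This image has order prime to $p$ and lies in a pro-$p$ group, so it is trivial. Therefore $\cost(M)=h_\chi(\Nm\fp)^{j\chi(1)}$, where $j$ is the colength. Lemma \ref{lem_local} gives $G(x)_p=L(x)_p$.

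Now let $p$ divide $|H|$. For $z\geq 1$, let $I(z)$ be the intersection of the $\fM_p$-submodules of $L_p$ of index at most $z$. If $M\subset K_p$ has cost at most $x$, then $\fM_pM$ has index at most $[L:K]x$ in $L_p$, and $|H|\fM_pM\subset M$. Conversely, an $\fM_p$-submodule of index at most $x/|H|$ meets $K_p$ in a submodule of cost at most $x$. Hence
$$|H|\cdot I\bigl([L:K]x\bigr)\subset G(x)_p\subset I\bigl(x/|H|\bigr).$$
By Lemma \ref{lem_local}, the $(\chi,\fp)$-component of each outer term is $\Pi^jL_{\chi,\fp}$ with
$$j=\frac{\log x}{\chi(1)\log\Nm\fp}+O(1).$$
The same is true of $L(x)_p$, because $\fp\Delta=\Pi^{m_\fp}\Delta$. So a fixed power of $p$ multiplies each of $G(x)_p$ and $L(x)_p$ into the other. Take $b$ to be the product of these powers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_exact}]
Fix a norm on $K\otimes\R$. On $K$ it is equivalent to $\norm{\cdot}_S$. We claim that for a non-zero ideal $\fa$ of $\cO_\chi$, the shortest non-zero vector of $\fa L_\chi$ has length $\asymp(\Nm\fa)^{1/n_\chi}$.

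By Minkowski's theorem, $\fa$ contains a non-zero element all of whose conjugates are $O((\Nm\fa)^{1/n_\chi})$. Multiplying a fixed non-zero vector by it gives the upper bound. For the lower bound, embed $L_\chi$ in a free $\cO_\chi$-module. A non-zero vector of $\fa L_\chi$ has a non-zero coordinate in $\fa$. The norm of this coordinate is divisible by $\Nm\fa$, so one of its conjugates has absolute value at least $(\Nm\fa)^{1/n_\chi}$.

The claim and Proposition \ref{prop_comm} give
\begin{equation}\label{eq_s}
\log s(x)=\min_\chi\frac{\Psi_\chi(x)}{n_\chi}+O(1).
\end{equation}
The two inequalities now follow from \eqref{eq_inverse}.

For a number field $F$, put $\psi_F(y)=\sum_{(\Nm\fp)^j\leq y}\log\Nm\fp$. Only finitely many $m_\fp$ differ from $1$, so
\begin{equation}\label{eq_psi}
\Psi_\chi(x)=\psi_{\Q(\chi)}\bigl((x/h_\chi)^{1/\chi(1)}\bigr)+O(\log x).
\end{equation}
By the prime ideal theorem, the range in which $\Psi_\chi(x)\leq n_\chi\log T$ involves only powers of prime ideals of norm $O(\log T)$. There are $O(\log T/\log\log T)$ of these. This bounds the number of values of $R_G$ on $[1,T]$, and Lemma \ref{lem_almost} gives the last assertion.
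\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_asymp}]
The prime ideal theorem with error term states that $\psi_F(y)=y+O(ye^{-a'\sqrt{\log y}})$ for some $a'>0$, see \cite[Chapter 5]{IK}. By \eqref{eq_psi}, the least $x$ with $\Psi_\chi(x)>n_\chi\log r$ is therefore
$$h_\chi(n_\chi\log r)^{\chi(1)}\Bigl(1+O\bigl(e^{-a\sqrt{\log\log r}}\bigr)\Bigr)$$
for some $a>0$. The function $R_G(r)$ is the maximum of these numbers. Replacing $r$ by $C^{\pm1}r$ does not affect the estimate, so Theorem \ref{thm_exact} completes the proof.
\end{proof}

\section{Residual finiteness growth of virtually nilpotent groups}\label{sec_nil}

We return to general $N$, and identify its rational Mal'cev completion with its Lie algebra $\fn_\Q$ through the Baker--Campbell--Hausdorff formula. Put $\fn=\fn_\Q\otimes\Qb$, with lower central series $\gamma_1=\fn\supset\gamma_2\supset\cdots$. From now on $L$ is the $\Z$-span of $N$, which is a lattice in $\fn_\Q$. We need three standard facts.
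\begin{itemize}
\item There is an action of $H$ on $\fn_\Q$ and an embedding $G\leq\fn_\Q\rtimes H$ that is the identity on $N$ and on $G/N$, see \cite[Section 3.1]{Dek}. The word \emph{invariant} will refer to this action.
\item For all but finitely many $p$, the module $L_p=L\otimes\Z_p$ is an invariant Lie ring, and as a group it is the pro-$p$ completion of $N$. Its open normal subgroups are its open ideals, with the same index \cite[Section 4]{GSS}.
\item Fix norms on the real forms of the spaces $\fn/\gamma_{i+1}$, and put $|v|=\max_i\norm{v\bmod\gamma_{i+1}}^{1/i}$. Then $\norm{g}_S\asymp|g|$ for non-trivial $g\in N$, by \cite{Gui}.
\end{itemize}
The \emph{weight} $w(I)$ of an invariant ideal $I$ is the order of the image of $H$ in the automorphism group of the quotient by $I$. For large $p$ we have $G\leq L_p\rtimes H$. The $p$-primary subgroups are then the groups $N\cap I$ with $I$ an open invariant ideal of $L_p$, and Lemma \ref{lem_cost} gives
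\begin{equation}\label{eq_cost}
\cost(N\cap I)=w(I)\,[L_p:I].
\end{equation}

\subsection{The constants}

Let $\delta$ be the least integer such that the invariant ideals of $\fn$ of codimension at most $\delta$ have zero intersection. By Theorem \ref{thm_nil}, this is the exponent of \cite{DMV}. Let $J\neq0$ be the intersection of the invariant ideals of codimension less than $\delta$. Let $V$ be the intersection of $J$ with the centre of $\fn$, and put $V_i=V\cap\gamma_i$. These spaces are Galois stable, hence defined over $\Q$. We have $V\neq0$, because a non-zero ideal of a nilpotent Lie algebra meets the centre.

For each $w$, the invariant ideals of codimension $\delta$ and weight $w$ form a locally closed subvariety of a Grassmannian, defined over $\Q$. Partition it into its smooth locus, the smooth locus of its singular locus, and so on. Let $\Omega$ be the set of irreducible components over $\Qb$ of all these smooth varieties. Thus $\Omega$ is a finite partition of the invariant ideals of codimension $\delta$ into irreducible pieces, and the Galois group permutes the pieces. For $\omega\in\Omega$, let $w_\omega$ be the weight of its members, and put
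$$W_\omega=V\cap\bigcap_{I\in\omega}I.$$

Let $E/\Q$ be a finite Galois extension over which every piece is defined, with group $\Gamma$. Give $\Gamma\times(0,1]$ the product $\mathbb{P}$ of the uniform probability measures. For $(\sigma,t)\in\Gamma\times(0,1]$, put
$$W(\sigma,t)=\bigcap\{W_\omega\mid\sigma\omega=\omega,\ w_\omega t^\delta\leq1\},$$
where the empty intersection is $V$.

\begin{df}\label{df_kappa}
For a $\Qb$-subspace $A$ of $V$, let
$$d(A)=\sum_{i\geq1}\dim(A\cap V_i),\qquad e(A)=\int\dim\bigl(A/(A\cap W(\sigma,t))\bigr)\,d\mathbb{P}.$$
With $A$ running over the non-zero subspaces of $V$, and $B$ over the hyperplanes of $A$, define
$$\kappa_-=\max_A\frac{d(A)}{e(A)},\qquad\kappa_+=\max_A\,\min_B\frac{d(A)-d(B)}{e(A)-e(B)}.$$
\end{df}

The functions $d$ and $e$ take finitely many values. If $B$ is a hyperplane of $A$, then
\begin{equation}\label{eq_diff}
d(A)-d(B)=\#\{i\geq1\mid A\cap V_i\not\subset B\},\qquad e(A)-e(B)=\mathbb{P}\bigl(A\cap W(\sigma,t)\subset B\bigr).
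\end{equation}
Both numbers are positive, since $V_1=V$ and $W(1,t)=0$ for small $t$. Hence $\kappa_\pm$ are well defined and positive.

We fix a subspace attaining $\kappa_-$, and finitely many invariant ideals of codimension less than $\delta$ with intersection $J$. By choosing minimizing hyperplanes successively, we also fix a complete flag $V=A_0\supset A_1\supset\dots\supset0$ with
\begin{equation}\label{eq_flag}
d(A_j)-d(A_{j+1})\leq\kappa_+\bigl(e(A_j)-e(A_{j+1})\bigr).
\end{equation}
Enlarging $E$ does not change $e$, so we assume that all these subspaces are defined over $E$.

\subsection{Reduction modulo primes}

We call a prime \emph{good} if it lies outside a finite set, which will be enlarged finitely many times in this subsection. Good primes are unramified in $E$ and satisfy \eqref{eq_cost}. The letter $\fP$ denotes a prime of $E$ above a good prime $p$, and $\sigma_\fP\in\Gamma$ is its Frobenius element. For a subspace $W$ of $\fn$ defined over $E$, let $W_\fP$ be the image of $W\cap(L\otimes\cO_E)$ in $L\otimes\cO_E/\fP$.

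The set $Z=N\cap V$ is a central subgroup of $N$ and a lattice in $V\cap\fn_\Q$. We may assume that $Z/pZ$ embeds in $L/pL$ for good $p$. By the Lefschetz principle and the Bertini--Noether theorem \cite{FJ}, we may also assume the following.
\begin{itemize}
\item[(R1)] If $F$ is a field of characteristic zero or of good characteristic, then every invariant ideal of $L\otimes F$ of codimension less than $\delta$ contains $(J\cap L)\otimes F$.
\item[(R2)] The reductions $\omega_\fP$ of the pieces are geometrically irreducible, and they partition the invariant ideals of codimension $\delta$ in $L\otimes\overline{\F}_p$. The members of $\omega_\fP$ have weight $w_\omega$, and the vectors of $V_\fP$ that lie in all of them form $(W_\omega)_\fP$.
\item[(R3)] Reduction modulo $\fP$ commutes with intersections of the spaces $W_\omega$.
\end{itemize}

The next lemma replaces a small quotient of $L_p$ by a quotient of $L/pL$ without increasing the cost.

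\begin{lemma}\label{lem_transfer}
For all large $p$ the following holds. Let $v\in J\cap L$, and let $I$ be an invariant ideal of $L_p$ of index at most $p^\delta$ with $v\notin I$. Then there is an invariant ideal $I'\supset pL_p$ with $v\notin I'$, $[L_p:I']\leq[L_p:I]$ and $w(I')\leq w(I)$.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples $(v_p,I_p)$ for infinitely many $p$. We may assume that $[L_p:I_p]=p^j$ for a fixed $j\leq\delta$, and that the kernel $H_0$ of the action of $H$ on $L_p/I_p$ is fixed. Take a non-principal ultrafilter on these primes, and let $R$ be the ultraproduct of the rings $\Z/p^\delta\Z$. This is a local ring. Its maximal ideal is generated by $\varpi=(p)_p$, with $\varpi^\delta=0$. Its residue field $F$ is the ultraproduct of the fields $\F_p$ and has characteristic zero. By Cohen's structure theorem, we can identify $R$ with $F[\varpi]/(\varpi^\delta)$.

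The ultraproduct $U$ of the quotients $L_p/I_p$ is a Lie algebra over $R$ of length $j$, so $\dim_FU=j$. There is an equivariant homomorphism $\pi:L\otimes R\to U$ that does not kill $v=(v_p)_p$. Write $v=\sum_i\varpi^iu_i$ with $u_i\in(J\cap L)\otimes F$.

The kernel $U_0$ of multiplication by $\varpi$ is a non-zero invariant ideal of $U$. Thus the kernel of $L\otimes F\to U/U_0$ has codimension less than $\delta$, and by (R1) it contains every $u_i$. It follows that $\varpi\pi(u_i)=0$ for all $i$, so $\pi(u_0)=\pi(v)\neq0$.

Hence $\ker\pi\cap(L\otimes F)$ is an invariant ideal of codimension at most $j$ that misses $u_0$, and $H_0$ acts trivially on the quotient. The existence of such an ideal is a first-order property of the coordinates of $u_0=(v_p\bmod p)_p$. By \L o\'s's theorem, it holds for $v_p\bmod p$ for infinitely many of our primes. This is a contradiction.
\end{proof}

\begin{prop}\label{prop_local}
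After excluding finitely many more primes, the following hold for all good $p$ and all $\fP\mid p$.
\begin{enumerate}
\item Every invariant ideal of $L_p$ of index less than $p^\delta$ contains $J\cap L$.
\item Let $v\in Z$ and $0<t\leq1$. Then $v$ lies in every invariant ideal $I$ of $L_p$ of index $p^\delta$ with $w(I)t^\delta\leq1$ if and only if $v\bmod\fP\in W(\sigma_\fP,t)_\fP$.
\end{enumerate}
\end{prop}

\begin{proof}
The first part follows from Lemma \ref{lem_transfer} and (R1). For the second, write $\sigma=\sigma_\fP$ and $\bar v=v\bmod\fP$. Raising coordinates to the $p$-th power maps $\omega_\fP$ to $(\sigma\omega)_\fP$.

Suppose that $v\notin I$ for an ideal $I$ as in the statement. By Lemma \ref{lem_transfer} and the first part, we may assume that $I\supset pL_p$. Then $I/pL_p$ is an $\F_p$-point of exactly one $\omega_\fP$, which forces $\sigma\omega=\omega$. We have $w_\omega t^\delta\leq1$ and $\bar v\notin(W_\omega)_\fP$. Hence $\bar v\notin W(\sigma,t)_\fP$.

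Conversely, suppose that $\bar v\notin W(\sigma,t)_\fP$. By (R3), there is a piece $\omega$ with $\sigma\omega=\omega$, $w_\omega t^\delta\leq1$ and $\bar v\notin(W_\omega)_\fP$. The variety $\omega_\fP$ is geometrically irreducible and defined over $\F_p$. If $n$ is its dimension, it has $p^n+O(p^{n-1/2})$ rational points by the Lang--Weil estimate \cite{LW}. The members containing $\bar v$ form a proper closed subset, by (R2). This subset is cut out by linear equations in the Pl\"ucker coordinates, so it has $O(p^{n-1})$ rational points, uniformly in $v$. For large $p$, some rational point of $\omega_\fP$ therefore misses $\bar v$. Its preimage in $L_p$ is the required ideal.
\end{proof}

\subsection{Reduction to a lattice problem}

\begin{df}
For $y\geq1$, let
$$\Lambda(y)=\{v\in Z\mid v\bmod\fP\in W(\sigma_\fP,p/y)_\fP\text{ for all good $p\leq y$ and all $\fP\mid p$}\},$$
and let $\lambda(y)=\min\{|v|\mid 0\neq v\in\Lambda(y)\}$.
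\end{df}

These lattices decrease as $y$ grows. Since $\Lambda(y)$ contains $(\prod_{p\leq y}p)Z$, we have $\log\lambda(y)=O(y)$. We use the Chebotarev density theorem in the following form. If $f:\Gamma\times(0,1]\to\R$ is a step function in the second variable, then
\begin{equation}\label{eq_cheb}
\sum_{p\leq y}\sum_{\fP\mid p}f(\sigma_\fP,p/y)\log\Nm\fP=[E:\Q]\,y\int f\,d\mathbb{P}+o(y).
\end{equation}

\begin{lemma}\label{lem_J}
Fix $C>0$. For large $y$, every $g\in G(y^\delta)$ with $\norm{g}_S\leq e^{Cy}$ lies in $N\cap J$.
\end{lemma}

\begin{proof}
We have $g\in N$ once $y^\delta\geq|H|$. If $\delta=1$, then $J=\fn$. Otherwise, let $I$ be one of the fixed ideals with intersection $J$. Write it as the common kernel of finitely many linear forms $\ell$ with $\ell(L)\subset\cO_E$.

Let $p$ be good and completely split in $E$, with $|H|p^{\delta-1}\leq y^\delta$. Then $I_\fP$ is an invariant ideal of $L/pL$, and it defines a primary subgroup of cost at most $y^\delta$. Hence $\ell(g)\in\fP$. By the Chebotarev theorem, the product of these primes $p$ is at least $\exp(c\,y^{\delta/(\delta-1)})$ for some $c>0$. It divides the norm of $\ell(g)$, which has absolute value at most $e^{O(y)}$. Thus $\ell(g)=0$ for large $y$.
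\end{proof}

\begin{thm}\label{thm_lattice}
We have $\log s(y^\delta)=\log\lambda(y)+o(y)$.
\end{thm}

\begin{proof}
Put $x=y^\delta$. Let $b$ be the product of $p^{\lfloor\log x/\log p\rfloor}$ over all primes $p$ that are not good or satisfy $p^{\delta+1}\leq x$. Then $\log b=O(y^{\delta/(\delta+1)}\log y)=o(y)$.

Let $v\in\Lambda(y)$, and let $M$ be $p$-primary of cost at most $x$. If $p$ is one of the primes just listed, then $[N:M]$ divides $b$, so $bv\in M$. Otherwise $p$ is good and $[N:M]\leq p^\delta$. In that case $v\in M$, by \eqref{eq_cost} and Proposition \ref{prop_local}. Thus $b\Lambda(y)\subset G(x)$ for $x\geq|H|$, and $\log s(x)\leq\log\lambda(y)+o(y)$. In particular $\log s(x)=O(y)$.

Conversely, take a shortest non-trivial element of $G(x)\leq N$. A bounded number of commutators with generators of $N$ turns it into a non-trivial element $g\in G(x)$ that is central in $N$ and has $\norm{g}_S=O(s(x))$. For large $y$, Lemma \ref{lem_J} shows that $g\in Z$. Then $g\in\Lambda(y)$ by \eqref{eq_cost} and Proposition \ref{prop_local}. Hence $\lambda(y)=O(s(x))$.
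\end{proof}

\section{Proof of the upper bound}\label{sec_upper}

An upper bound for $\RF_{G,S}$ amounts to a lower bound for $\lambda$. We obtain it by finding a non-zero algebraic integer that is divisible by many primes.

\begin{lemma}\label{lem_norm}
Let $A\subset V$ be a subspace and $B$ a hyperplane of $A$, both defined over $E$. Uniformly for $v\in\Lambda(y)\cap(A\setminus B)$, we have
$$\bigl(d(A)-d(B)\bigr)\log|v|\geq\bigl(e(A)-e(B)\bigr)y-o(y).$$
\end{lemma}

\begin{proof}
Put $i=d(A)-d(B)$. By \eqref{eq_diff}, $A\cap V_{i+1}\subset B$. So there is a linear form $\ell$ on $V$ with $\ell(V_{i+1})=0$, $A\cap\ker\ell=B$ and $\ell(Z)\subset\cO_E$. Then $\ell(v)\neq0$. Since $V_{i+1}$ is rational, all Galois conjugates of $\ell$ vanish on it. Hence all conjugates of $\ell(v)$ are $O(|v|^i)$.

Let $W$ be one of the finitely many spaces $W(\sigma,t)$, and suppose that $A\cap W\subset B$. Then $\ell=\ell_1+\ell_2$ for forms over $E$ with $\ell_1(A)=0$ and $\ell_2(W)=0$. Outside a finite set of primes independent of $v$, the condition $v\bmod\fP\in W_\fP$ therefore implies $\ell(v)=\ell_2(v)\in\fP$. By \eqref{eq_diff} and \eqref{eq_cheb},
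$$[E:\Q]\bigl(e(A)-e(B)\bigr)y-o(y)\leq\log|\Nm\ell(v)|\leq[E:\Q]\,i\log|v|+O(1).\qedhere$$
\end{proof}

\begin{thm}\label{thm_upper}
We have $\log\lambda(y)\geq y/\kappa_+-o(y)$.
\end{thm}

\begin{proof}
Each non-zero $v\in\Lambda(y)$ lies in $A_j\setminus A_{j+1}$ for some $j$. Apply Lemma \ref{lem_norm} and \eqref{eq_flag}.
\end{proof}

\section{Proof of the lower bound}\label{sec_lower}

We first construct short vectors in $\Lambda(y)$. We then give two situations in which the construction is optimal, and deduce Theorem \ref{thm_nil}.

\subsection{Construction of short vectors}

\begin{thm}\label{thm_lower}
We have $\log\lambda(y)\leq y/\kappa_-+o(y)$.
\end{thm}

\begin{proof}
Let $A$ be the fixed subspace with $d(A)/e(A)=\kappa_-$. Put $Z_E=Z\otimes\cO_E$, and define the $\cO_E$-module $\Lambda_E(y)\subset Z_E$ by the same congruences as $\Lambda(y)$. It is stable under $\Gamma$, because $\tau W(\sigma,t)=W(\tau\sigma\tau^{-1},t)$ and $\sigma_{\tau\fP}=\tau\sigma_\fP\tau^{-1}$.

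The congruence at $\fP$, with $W=W(\sigma_\fP,p/y)$, holds on $(Z_E\cap A\cap W)+\fP(Z_E\cap A)$. This subgroup has index $(\Nm\fP)^{\dim A/(A\cap W)}$ in $Z_E\cap A$. By \eqref{eq_cheb}, there is therefore a number $\rho\geq1$ with
$$[Z_E\cap A:\Lambda_E(y)\cap A]\leq\rho^{[E:\Q]d(A)},\qquad\log\rho=y/\kappa_-+o(y).$$

Choose a basis of $A$ adapted to the filtration $A\cap V_i$ and consisting of vectors $u_j\in Z_E$. Let $i_j$ be the largest index with $u_j\in V_{i_j}$, so that $\sum_ji_j=d(A)$. Consider the sums $\sum_j\alpha_ju_j$, where the coordinates of $\alpha_j\in\cO_E$ in a fixed integral basis lie in $[0,\rho^{i_j}]$. There are more than $\rho^{[E:\Q]d(A)}$ of them. So two of them differ by a non-zero $u\in\Lambda_E(y)$. For each $i$, all conjugates of $u$ have size $O(\rho^i)$ modulo $V_{i+1}$.

Since the trace form is non-degenerate, $v=\Tr_{E/\Q}(\beta u)$ is non-zero for some $\beta$ in the integral basis. Then $v\in\Lambda_E(y)\cap Z=\Lambda(y)$ and $|v|=O(\rho)$.
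\end{proof}

\subsection{Cases of equality}

\begin{prop}\label{prop_basis}
Suppose that $V$ has a basis $(b_j)$ such that every $V_i$ and every $W(\sigma,t)$ is spanned by a subset of it. Then
$$\kappa_-=\kappa_+=\max_j\frac{d(\Qb b_j)}{e(\Qb b_j)}.$$
Such a basis exists if $G$ is multiplicity-free.
\end{prop}

\begin{proof}
Given $A\neq0$, choose a coordinate function $\ell_j$ that does not vanish on $A$, and put $B=A\cap\ker\ell_j$. A subspace spanned by basis vectors either contains $b_j$ or lies in $\ker\ell_j$. Hence \eqref{eq_diff} gives
$$d(A)-d(B)\leq d(\Qb b_j),\qquad e(A)-e(B)\geq e(\Qb b_j).$$
So $\kappa_+$ is at most the stated maximum, which is at most $\kappa_-$. Theorems \ref{thm_upper} and \ref{thm_lower} give $\kappa_-\leq\kappa_+$.

Now let $\mathbf{C}$ be as in the definition of a multiplicity-free group. It acts on the variety of invariant ideals of any given codimension and weight, and it preserves the iterated singular loci. Being connected, it preserves each $\omega\in\Omega$. Thus $V$, the $V_i$ and the $W(\sigma,t)$ are $\mathbf{C}\times H$-submodules of the centre. Each of them is a sum of some of the pairwise non-isomorphic simple summands. The union of bases of the summands contained in $V$ is the required basis.
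\end{proof}

\begin{prop}\label{prop_two}
If $\dim V\leq2$, then $\limsup_{y\to\infty}y^{-1}\log\lambda(y)=1/\kappa_-$.
\end{prop}

\begin{proof}
If $\dim V=1$, then Proposition \ref{prop_basis} applies. Let $\dim V=2$, and suppose that the claim fails. By Theorem \ref{thm_lower}, there are $\beta<1/\kappa_-$ and non-zero vectors $v_n\in\Lambda(n)$ with $|v_n|\leq e^{\beta n}$ for all large $n\in\N$.

The determinant of $v_n,v_{n+1}$ in a basis of $Z$ is an integer of size $O(e^{\beta d(V)n})$. Both vectors lie in $\Lambda(n)$. So for good $p\leq n$, the determinant is divisible by $\fP^{\,2-\dim W(\sigma_\fP,p/n)}$. By \eqref{eq_cheb}, it is either zero or at least $\exp(e(V)n-o(n))$ in absolute value. Since $\beta d(V)<e(V)$, it vanishes for all large $n$.

Thus the $v_n$ eventually lie on a single rational line $A$. Lemma \ref{lem_norm} with $B=0$ gives $\beta\geq e(A)/d(A)\geq1/\kappa_-$, a contradiction.
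\end{proof}

\subsection{Proof of the main result for virtually nilpotent groups}

\begin{proof}[Proof of Theorem \ref{thm_nil}]
The inequalities follow from Theorems \ref{thm_lattice}, \ref{thm_upper} and \ref{thm_lower}, together with \eqref{eq_limits}. Propositions \ref{prop_basis} and \ref{prop_two} then give the first two additional statements.

For the third, let $r\leq T$ be large and choose $g$ with $\norm{g}_S\leq r$ and $D_G(g)=\RF_{G,S}(r)=:x$. Then $g\in G(x-1)$, and $\log\norm{g}_S=O(x^{1/\delta})$ by the lower bound. So $g\in N\cap J$ by Lemma \ref{lem_J}. By Lemma \ref{lem_cost} and the first part of Proposition \ref{prop_local}, we have $x=wp^j$, where $w$ divides $|H|$ and either $j\geq\delta$ or $p$ is not good. Since $x=O(\log^\delta T)$, there are $O(\log T/\log\log T)$ possible values of $x$. The norms $\norm{\cdot}_S$ and $\norm{\cdot}_{S'}$ are equivalent, so Lemma \ref{lem_almost} applies to $f=\RF_{G,S}$ and $f'=\RF_{G,S'}$.
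\end{proof}

\section{Applications and examples}\label{sec_app}

We begin with virtually abelian groups.

\begin{ex}
For the seventeen wallpaper groups, Theorem \ref{thm_asymp} gives the following values. Here $C_n$ is cyclic of order $n$ and $D_n$ is dihedral of order $2n$.
$$\begin{array}{c|ccccccccc}
\text{point group}&1&C_2&C_2\times C_2&C_3&C_4&C_6&D_3&D_4&D_6\\\hline
k&1&1&1&1&1&1&2&2&2\\
c_G&1&2&2&6&8&12&6&8&12
\end{array}$$
The group $\Z^4\rtimes Q_8$, with the quaternion action, also has growth asymptotic to $8\log^2r$. Formula \eqref{eq_s} separates it from $\Z^2\rtimes D_4$, because its Schur index at $2$ equals $2$. With $\ell(x)=\lcm(1,\dots,\lfloor\sqrt{x/8}\rfloor)$, we get $s(x)\asymp\ell(x)$ for $\Z^2\rtimes D_4$ and $s(x)\asymp x^{-1/4}\ell(x)$ for $\Z^4\rtimes Q_8$.
\end{ex}

\begin{cor}\label{cor_rh}
For $1/2\leq\theta<1$, the following are equivalent.
\begin{enumerate}
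\item No Dirichlet $L$-function has a zero with real part greater than $\theta$.
\item For all $G$ and $S$ as in Theorem \ref{thm_asymp} and all $\varepsilon>0$, we have
$$\RF_{G,S}(r)=c_G\log^kr+O(\log^{k-1+\theta+\varepsilon}r).$$
\end{enumerate}
\end{cor}

\begin{proof}
The zeta function of an abelian number field $F$ is a product of Dirichlet $L$-functions. It has no zeros with real part greater than $\theta$ if and only if $\psi_F(y)=y+O(y^{\theta+\varepsilon})$ for all $\varepsilon>0$, see \cite[Chapter 5]{IK}. The fields $\Q(\chi)$ are abelian, so the first statement implies the second, as in the proof of Theorem \ref{thm_asymp}.

Conversely, let $G=\Z[\zeta_n]\rtimes\langle\zeta_n\rangle$ and $F=\Q(\zeta_n)$. Then $k=1$ and $c_G=n[F:\Q]$. By \eqref{eq_inverse}, $\RF_{G,S}(s(x)-1)\leq x<\RF_{G,S}(s(x))$. The second statement therefore gives $c_G\log s(x)=x+O(x^{\theta+\varepsilon})$. Formula \eqref{eq_s} reads $[F:\Q]\log s(x)=\psi_F(x/n)+O(1)$. Hence $\psi_F(y)=y+O(y^{\theta+\varepsilon})$ for all cyclotomic fields $F$, which gives the first statement.
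\end{proof}

For $\theta=1/2$, the first statement is the Riemann hypothesis for Dirichlet $L$-functions. The recent preprint \cite{OAI} asserts it for $\theta=7/8$. That result yields the error term $O(\log^{k-1/8+\varepsilon}r)$; nothing else here depends on it.

We turn to nilpotent groups, for which we take $H=1$. Let $\mathfrak{g}$ be a non-abelian nilpotent Lie algebra over a number field $F$. Compute $\delta$ and $V$ for $\mathfrak{g}\otimes_F\Qb$, and let $c$ be the largest index with $V_c\neq0$. The hypothesis of the next proposition always holds after a finite extension of $F$.

\begin{prop}\label{prop_field}
Suppose that the $F$-ideals of $\mathfrak{g}$ of codimension at most $\delta$ have zero intersection. Let $G$ be a finitely generated torsion-free nilpotent group whose rational Lie algebra is $\mathfrak{g}$, viewed over $\Q$. Then
$$\RF_{G,S}(r)\sim\bigl(c\,[F:\Q]\log r\bigr)^\delta.$$
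\end{prop}

\begin{proof}
We have $\fn=\bigoplus_\tau\mathfrak{g}^\tau$, where $\tau$ runs over the embeddings $F\to\Qb$. Intersecting ideals with the factors, and pulling them back from the factors, shows that $\fn$ has the same exponent $\delta$. It also shows that the space $V$ of $\fn$ is the sum of the corresponding spaces $V^\tau$. As $\delta>1$, we have $V^\tau\subset[\mathfrak{g}^\tau,\mathfrak{g}^\tau]$.

Let $I$ be an ideal of codimension $\delta$ that does not contain $V^\tau$. Then $\mathfrak{g}^\tau$ maps onto $\fn/I$. The other factors map into the centre of $\fn/I$, so $I$ contains $U^\tau=\bigoplus_{\tau'\neq\tau}V^{\tau'}$. By irreducibility of the pieces, every $W_\omega$ therefore contains some $U^\tau$. If $W_\omega\neq V$, this $\tau$ is unique, and $\sigma\omega=\omega$ implies $\sigma\tau=\tau$.

Conversely, suppose that $\sigma\tau=\tau$. Then $\sigma$ fixes the pullbacks from $\mathfrak{g}^\tau$ of the $F$-ideals of codimension $\delta$, and hence the pieces containing them. By hypothesis, the intersection of these pullbacks with $V$ is $U^\tau$. We conclude that
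$$W(\sigma,t)=\bigoplus_{\sigma\tau\neq\tau}V^\tau.$$
Choose in each $V^\tau$ a basis adapted to the lower central series. Every basis vector $b$ has $e(\Qb b)=1/[F:\Q]$, and the largest value of $d(\Qb b)$ is $c$. Proposition \ref{prop_basis} gives $\kappa_\pm=c\,[F:\Q]$.
\end{proof}

If $\mathfrak{g}$ has a one-dimensional centre, then $\delta=\dim\mathfrak{g}$ and the hypothesis holds. For the unitriangular group $G=\UT(n,\cO_F)$ with $n\geq3$, this gives
\begin{equation}\label{eq_ut}
\RF_{G,S}(r)\sim\bigl((n-1)[F:\Q]\log r\bigr)^{n(n-1)/2}.
\end{equation}

We can now decide how far the profinite invariance in \cite{DMV} extends. The example below uses Gassmann's device for constructing locally isomorphic algebras, see \cite{Per}.

\begin{cor}
\begin{enumerate}
\item If two infinite, finitely generated, virtually abelian groups have isomorphic profinite completions, then their residual finiteness growth functions agree for almost all $r$ and have the same leading constant.
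\item There are two lattices in $\UT(3,\R)^6$ with isomorphic profinite completions whose residual finiteness growth functions are asymptotic to $64\log^3r$ and $512\log^3r$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $\widehat G=\widehat{G'}$, and choose $K\lhd G$ as in Section \ref{sec_ab}. Then $K'=G'\cap\widehat K$ is free abelian, $G'/K'=H$, and $\widehat{K'}=\widehat K$ as $H$-modules. The two representations thus have the same character. Apply Theorems \ref{thm_asymp} and \ref{thm_exact}.

For the second part, let $\cO$ and $\cO'$ be the maximal orders of
$$\Q(\sqrt{13})\times\Q(\sqrt{17})\times\Q(\sqrt{221})\qquad\text{and}\qquad\Q(\sqrt{13},\sqrt{17})\times\Q\times\Q.$$
Only $13$ and $17$ ramify in $\Q(\sqrt{13},\sqrt{17})$, and each is a square modulo the other. So all decomposition groups have order at most two. On the six homomorphisms from either algebra to $\Qb$, a subgroup of order two has two fixed points and two free orbits. Hence $\cO\otimes\Z_p\cong\cO'\otimes\Z_p$ for every $p$. The groups $\UT(3,\cO)$ and $\UT(3,\cO')$ therefore have isomorphic profinite completions. Both are lattices in $\UT(3,\R)^6$, as the fields are totally real.

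For the union of generating sets of the factors, the growth function of a direct product is the maximum of those of its factors. Now \eqref{eq_ut} gives the constants $4^3$ and $8^3$.
\end{proof}

Our last example shows what a full answer to Question \ref{Q1} would involve. Let $\vartheta^3=2$. Identify the centre of $\UT(3,\Z[\vartheta])$ with $\Z[\vartheta]$, and let $G_0$ be the quotient by the central subgroup $\Z$. This is a torsion-free two-step nilpotent group of Hirsch length $8$. Let $P(y)$ be the product of the primes $p\leq y$ with $p\equiv2\pmod3$, so that $\log P(y)\sim y/2$, and put
$$\mu(y)=\min\bigl\{\max(|a|,|b|)\bigm|(a,b)\in\Z^2\setminus\{0\},\ P(y)\text{ divides }a^3-2b^3\bigr\}.$$

\begin{prop}\label{prop_cubic}
The group $G_0$ has $\delta=5$, $\kappa_-=24/5$ and $\kappa_+=6$. The ratio $\RF_{G_0,S}(r)/\log^5r$ has lower limit $(24/5)^5$, and it converges if and only if $\log\mu(y)\sim y/4$.
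\end{prop}

\begin{proof}
Let $\vartheta_1,\vartheta_2,\vartheta_3$ be the cube roots of $2$. Then $\fn$ is the direct sum of three Heisenberg algebras $\mathfrak{h}_i$, with central generators $z_i$, modulo the relation $z_1+z_2+z_3=0$. Its centre $\mathfrak{z}$ is the plane spanned by the $z_i$.

Let $I$ be an ideal not containing $\mathfrak{z}$, and let $\ell$ be a non-zero form on $\mathfrak{z}$ vanishing on $I\cap\mathfrak{z}$. The image of $I$ in $\fn/\mathfrak{z}$ lies in the radical of $\ell([\cdot,\cdot])$. This alternating form has rank $2\,\#\{i\mid\ell(z_i)\neq0\}\geq4$. So $I$ has codimension at least $5$, and equality forces $I\cap\mathfrak{z}=\Qb z_i$ for some $i$. The three ideals $\mathfrak{h}_i$ have codimension $5$ and zero intersection. Hence $\delta=5$ and $V=V_2=\mathfrak{z}$.

By irreducibility, each $W_\omega$ is $V$ or one of the lines $\Qb z_i$. An element $\sigma$ fixing a piece with $W_\omega=\Qb z_i$ fixes $\vartheta_i$. An element fixing $\vartheta_i$ fixes the piece containing $\mathfrak{h}_i$. Thus $W(\sigma,t)$ is $0$, $\Qb z_i$ or $V$, according as $\sigma$ fixes all three roots, only $\vartheta_i$, or none. The Galois group acts on the roots as $S_3$. We obtain $e(V)=5/6$, $e(\Qb z_i)=1/2$, and $e(A)=2/3$ for every other line $A$. Since $d(A)=2\dim A$, this gives the stated values of $\kappa_\pm$. The lower limit follows from Theorem \ref{thm_nil}.

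Write the elements of $Z=\Z[\vartheta]/\Z$ as $v=a\vartheta+b\vartheta^2$, so that $|v|\asymp\max(|a|,|b|)^{1/2}$. The line $\Qb z_i$ has equation $a=b\vartheta_i$. At a good prime $p\equiv2\pmod3$, the Frobenius element fixes exactly one root and cubing is bijective on $\F_p$. The condition defining $\Lambda(y)$ at $p$ is therefore $p\mid a^3-2b^3$. At the primes where $X^3-2$ splits completely, which have density $1/6$, the condition is that $p$ divides $a$ and $b$. The other primes impose no condition. Finitely many primes affect the minimum only by a bounded factor, so
$$\log\lambda(y)=\frac{y}{12}+\frac12\log\mu(y)+o(y).$$
By \eqref{eq_limits} and Theorem \ref{thm_lattice}, the ratio converges if and only if $\log\lambda(y)\sim5y/24$. This is equivalent to $\log\mu(y)\sim y/4$.
\end{proof}

\section{Open questions}\label{sec_open}

Our bounds for $G_0$ say that $y/6-o(y)\leq\log\mu(y)\leq y/4+o(y)$, and that the upper bound is attained along a sequence. We do not know whether it is attained for all large $y$.

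\begin{ques}
Is $\log\mu(y)\sim y/4$?
\end{ques}

A positive answer would imply, for instance, that only finitely many of the numbers $P(y)$ have the form $a^3+2b^3$ with positive integers $a$ and $b$.

In general, $\kappa_-$ accounts for the short vectors that the pigeonhole principle produces in a fixed subspace. It seems plausible that the lattices $\Lambda(y)$ contain no substantially shorter ones. This suggests the following precise form of Question \ref{Q1}.

\begin{ques}
Is $\RF_{G,S}(r)\sim(\kappa_-\log r)^\delta$ for every infinite, finitely generated, virtually nilpotent group?
\end{ques}

\end{document}
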